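\documentclass[12pt]{iopart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cR}{{\cal R}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Sharp bounds on the relaxational dynamics of 3D randomly diluted Ising
models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact lower bounds on the model-A autocorrelation times of the
site-diluted, bond-diluted and $\pm J$ Ising models. For the heat-bath dynamics
in $d$ dimensions, the integrated autocorrelation time of the magnetization and
the second-moment correlation length satisfy $\tau_{\rm int}\ge 1+2d\,\xi^2$.
This holds at every temperature and size, for each sample and after the
disorder average. Both constants are optimal. We also bound the normalized
autocorrelation function at all times, which shows that the slow modes carry a
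finite fraction of the spectral weight and do not belong to a Griffiths tail.
With explicit changes of the constants, the bounds extend to the nonreversible
sequential Metropolis algorithm used in simulations of the diluted models. They
give $z\ge2$, without logarithmic loss, for the exponent defined by averaged
correlation functions, whereas earlier proofs of this inequality concern the
spectral gap. We do not refine the Monte Carlo value $z=2.35(2)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Quenched nonmagnetic impurities change the critical behaviour of a
three-dimensional uniaxial magnet. The resulting randomly diluted Ising (RDIs)
universality class has static exponents $\nu=0.683(2)$ and $\eta=0.036(1)$
\cite{HPPV-07}. The exponent $z$ of the relaxational dynamics, or model A
\cite{HH-77}, has been harder to determine. Experiments on
Fe$_p$Zn$_{1-p}$F$_2$ gave $z=1.7(2)$ \cite{BFJKLM-88} and $z=2.18(10)$
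\cite{RHE-92}, three-loop field theory gives $z\approx2.18$ \cite{PPK-06}, and
off-equilibrium Monte Carlo (MC) studies gave $z=2.62(7)$ \cite{PRR-99} and
$z=2.196(17)$ \cite{PPKVP-10}.

Hasenbusch, Pelissetto and Vicari \cite{HPV-07} controlled the large scaling
corrections in a finite-size scaling (FSS) study of three improved models. They
found a common value $z=2.35(2)$, which is still quoted as the reference
\cite{VDVBF-26}. Their result is numerical. It rests on fits of
disorder-averaged autocorrelation times for sizes $L\le64$, obtained with
sequential Metropolis sweeps at $T_c$ or at fixed $\xi/L=0.5943$.

Much less has been proved. The classical variational bound $z\ge2-\eta$
\cite{AH-69,Halperin-73} applies to averaged autocorrelation times and gives
$z\ge1.964(1)$. Masaoka, Soejima and Watanabe \cite{MSW-24,MSW-25} obtained
$z\ge2$ for the spectral gap $\epsilon$ of a local reversible dynamics, using an
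inequality of Gosset and Huang \cite{GH-16}. If correlations decay
algebraically they find $\epsilon^{-1}\ge cL^2/(\ln L)^2$, and the logarithm
is absent if a normalized correlation at a distance of order $L$ does not
decay. Above $T_c$ they find $\epsilon^{-1}\ge(\xi_{\rm exp}^2-1)/(2d)^2$, where
$\xi_{\rm exp}$ is the exponential correlation length. Related bounds are known
for the gaps of open subsystems \cite{Knabe-88,GM-16,LL-24}.

The gap is the rate of the slowest mode, however small the weight of that mode.
Since $\tau_{\rm int}\le\epsilon^{-1}$, a lower bound on $\epsilon^{-1}$ does
not bound $\tau_{\rm int}$. In diluted systems the distinction is essential.
Rare regions without vacancies close the gap at all temperatures between $T_c$
and the critical temperature of the pure system \cite{DRS-88,Bray-88}. For the
same reason the slowest rate in the averaged autocorrelation function is not
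expected to scale as $L^{-z}$ at $T_c$ \cite{HPV-07}. In addition, sequential
sweeps are not reversible, so the results of \cite{MSW-24,MSW-25} do not apply
to them directly.

In this paper we bound the averaged autocorrelation functions themselves. Our
main result is that the magnetization, evolving by heat-bath updates at unit
rate, satisfies
\begin{equation}
\tau_{\rm int}\ \ge\ 1+2d\,\xi^2 ,
\label{main}
\end{equation}
where $\xi$ is the finite-lattice second-moment correlation length used in MC
work. No assumption is made on the temperature or on the nearest-neighbour
couplings, which may be frustrated. The inequality becomes an equality for the
periodic Ising chain, and its constants cannot be increased in any dimension.
For $d=3$ and $\xi/L=0.5943$ it gives $\tau_{\rm int}>2.11\,L^2$. At the same
value of $\xi/L$, and for the sequential algorithm applied in \cite{HPV-07} to
the diluted models, we prove that the averaged autocorrelation function of the
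magnetization obeys
\begin{equation}
A_M(t)/A_M(0)\ \ge\ 0.859-8.5\,t/L^2
\label{mainseq}
\end{equation}
for all $t$ and all $L\ge8$. These are lower bounds only. They do not determine
$z$, and they do not prove that it is universal.

The proof joins two known ideas. One is Knabe's observation that the products
of distant terms in the square of a sum of local projections are positive
\cite{Knabe-88}; see \cite{BCDP-06} for a similar argument in stochastic
dynamics. The other is the use of a slowly rotating trial function, as in the
Mermin--Wagner argument \cite{MW-66}. The new step is to choose the rotation so
that it cancels exactly against that of a static observable.

Section~\ref{models} introduces the models and the update rules, and
Sec.~\ref{defs} the autocorrelation times. In Sec.~\ref{hb} we prove
(\ref{main}), its optimality and its time-dependent form. Section~\ref{seq}
deals with sequential updating and Sec.~\ref{susc} with the autocorrelation of
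the susceptibility. The results are collected in Sec.~\ref{conclusions}. Two
elementary constructions are left to the appendices.

\section{Models}
\label{models}

We take Ising spins $\sigma_x=\pm1$ on a periodic hypercubic lattice with
$V=L^d$ sites, $L\ge5$, and Hamiltonian
\begin{equation}
{\cal H}=-\sum_{\langle xy\rangle}J_{xy}\,\sigma_x\sigma_y .
\end{equation}
In the randomly site-diluted model (RSIM) $J_{xy}=\rho_x\rho_y$, where the
$\rho_x$ are independent and equal to 1 with probability $p$ and to 0
otherwise. In the randomly bond-diluted model (RBIM) and in the $\pm J$ model
the $J_{xy}$ are independent. They equal 1 with probability $p$, and otherwise
0 or $-1$, respectively.

Brackets denote the average in the Gibbs measure $\pi$ at an inverse
temperature $\beta<\infty$, and an overline the average over samples. We never
use the form of the disorder distribution. It may be any distribution on
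finitely many samples, including one concentrated on a single sample. For
functions of the sample and of the spins we set
\begin{equation}
(f,g)\equiv\overline{\langle f\cdot g\rangle},\qquad \|f\|^2\equiv(f,f),
\end{equation}
where the dot is the Euclidean product if $f$ and $g$ are vector valued. All
operators act sample by sample.

Let $E_x$ be the thermal average over $\sigma_x$ with all other spins fixed,
and define
\begin{equation}
Q_x\equiv1-E_x,\qquad \cR\equiv\sum_xQ_x .
\end{equation}
Each $Q_x$ is an orthogonal projection, and $Q_xf=0$ if and only if $f$ does not
depend on $\sigma_x$. If $x$ and $y$ are distinct and not neighbours, then
$\sigma_x$ and $\sigma_y$ are independent given the other spins. Hence $Q_x$
and $Q_y$ commute, their product is an orthogonal projection, and
\begin{equation}
(Q_xu,Q_yu)=\|Q_xQ_yu\|^2\ge0 \qquad\mbox{for every $u$.}
\label{far}
\end{equation}
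The heat-bath dynamics, in which each site is updated at unit rate, has
evolution operator $e^{-t\cR}$. The operator $\cR$ is nonnegative, and it is
invertible on the functions whose thermal average vanishes in every sample.

Other single-spin rules are built from the same projections. Let $\sigma^x$ be
$\sigma$ with the spin at $x$ reversed, and suppose that this flip is made with
a probability $c_x(\sigma)>0$ such that
$\pi(\sigma)c_x(\sigma)=\pi(\sigma^x)c_x(\sigma^x)$. Set
$b_x\equiv c_x(\sigma)+c_x(\sigma^x)$. The conditional probability of
$\sigma^x$ given the other spins is $c_x(\sigma)/b_x$, so the transition
operator of the update is
\begin{equation}
P_x=1-b_xQ_x .
\label{Px}
\end{equation}
The function $b_x$ does not depend on $\sigma_x$ and therefore commutes with
$Q_x$. We write $B$ for an upper bound on all the $b_x$. For the heat bath
$B=1$. For a Metropolis flip proposed with probability $w$ we can take $B=2w$.
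The RSIM and the RBIM were simulated in \cite{HPV-07} with $w=0.9$.

\section{Autocorrelation times and correlation length: definitions}
\label{defs}

Let $M\equiv\sum_x\sigma_x$. (In the RSIM one may replace $\sigma_x$ by
$\rho_x\sigma_x$ in all observables without affecting the theorems or their
proofs.) The static structure factor and the susceptibility are
\begin{equation}
\widetilde G(k)\equiv\frac1V\sum_{xy}\cos[k\cdot(x-y)]\,
\overline{\langle\sigma_x\sigma_y\rangle},\qquad
\chi\equiv\widetilde G(0)=\frac{\|M\|^2}{V}.
\end{equation}
Set $q\equiv2\pi/L$ and $\hat q\equiv2\sin(q/2)$, and let $G_1$ be the mean of
$\widetilde G(k)$ over the $d$ vectors of length $q$ along the lattice axes. In
the three models these $d$ values coincide. The second-moment correlation length
is defined by
\begin{equation}
\xi^2\equiv\frac{\chi-G_1}{\hat q^2\,G_1}.
\label{xidef}
\end{equation}

The equilibrium autocorrelation function of an observable $F$ is
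\begin{equation}
A_F(t)\equiv\overline{\langle F(0)F(t)\rangle-\langle F\rangle^2}.
\end{equation}
For the heat-bath dynamics $A_F(0)-A_F(t)=(F,(1-e^{-t\cR})F)$, and the
integrated autocorrelation time of the magnetization is
\begin{equation}
\tau_{\rm int}\equiv\int_0^\infty dt\,\frac{A_M(t)}{A_M(0)}
=\frac{(M,\cR^{-1}M)}{\|M\|^2}.
\label{tauint}
\end{equation}
We also use the time $\tau_x$ of \cite{HPV-07}, which does not involve the
large-$t$ tail. In continuous time, and for a given number $x>0$, it is a
solution of
\begin{equation}
\tau_x=\tau_{\rm eff}(x\tau_x),\qquad
\tau_{\rm eff}(t)\equiv-A_M(t)/A_M'(t).
\label{taux}
\end{equation}
At $T_c$, or at fixed $\xi/L$, these times are expected to grow as $L^z$. One
also expects $A_F(t)/A_F(0)$ to approach a function of $tL^{-z}$ that vanishes
at infinity. This scaling picture is needed only to translate our inequalities
into statements about $z$.

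\section{Static bounds on the heat-bath dynamics}
\label{hb}

\subsection{The basic inequality}

Let $0<\theta<1$. We call {\em frame} a family of unit vectors $\psi_x$ in a
Euclidean space, one for each site, whose products
$K_{xy}\equiv\psi_x\cdot\psi_y$ satisfy
\begin{eqnarray}
K_{xy}=1-\theta &\qquad& \mbox{if $x$ and $y$ are neighbours,}\nonumber\\
K_{xy}\le1-\theta &\qquad& \mbox{for all other $x\ne y$.}
\label{frame}
\end{eqnarray}
A vector-valued observable $\Phi$ is a {\em lift} of $F$ if, for every $x$, the
difference $\psi_x\cdot\Phi-F$ does not depend on $\sigma_x$. The basic example
is
\begin{equation}
m\equiv\sum_y\psi_y\,\sigma_y .
\end{equation}
It is a lift of $M$, because $\psi_x\cdot m-M=\sum_y(K_{xy}-1)\sigma_y$ and
$K_{xx}=1$.

\begin{lemma}
\label{lem1}
Let $\Phi$ be a lift of $F$, let $u$ be any function, and set
$v\equiv\sum_x\psi_xQ_xu$. Then
\begin{eqnarray}
&&(u,\cR F)=(v,\Phi),\label{id1}\\
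&&\|v\|^2=\theta\,(u,\cR u)+(1-\theta)\|\cR u\|^2-N(u),\label{id2}
\end{eqnarray}
where $N(u)\equiv\sum_{x\ne y}(1-\theta-K_{xy})\|Q_xQ_yu\|^2\ge0$.
\end{lemma}

\pf By the definition of a lift, $Q_xF=Q_x(\psi_x\cdot\Phi)$. Thus
$(u,\cR F)=\sum_x(Q_xu,\psi_x\cdot\Phi)$, which is (\ref{id1}). Next,
$\|v\|^2=\sum_{xy}K_{xy}(Q_xu,Q_yu)$. We insert
\[
K_{xy}=\theta\,\delta_{xy}+(1-\theta)-(1-\delta_{xy})(1-\theta-K_{xy}).
\]
The first two terms give $\theta(u,\cR u)$ and $(1-\theta)\|\cR u\|^2$. The
third vanishes for neighbours, and (\ref{far}) applies to all remaining pairs.
The sign of $N(u)$ follows from (\ref{frame}). \epf

We now introduce the nonnegative quadratic form
\begin{equation}
W(F)\equiv\Bigl(F,\frac{\cR}{\theta+(1-\theta)\cR}\,F\Bigr).
\label{Wdef}
\end{equation}
It measures the part of $F$ that relaxes at rates larger than about $\theta$.

\begin{theorem}
\label{th1}
If $\Phi$ is a lift of $F$, then $W(F)\le\|\Phi\|^2$.
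\end{theorem}

\pf Take $u=[\theta+(1-\theta)\cR]^{-1}F$, for which
\begin{equation}
(u,\cR F)=\theta\,(u,\cR u)+(1-\theta)\|\cR u\|^2=W(F).
\label{uW}
\end{equation}
Lemma~\ref{lem1} and the Schwarz inequality give
$W(F)\le\|v\|\,\|\Phi\|\le W(F)^{1/2}\|\Phi\|$. \epf

\subsection{The integrated autocorrelation time}

We use the plane-wave frame, whose vectors have the $2d$ components
\begin{equation}
\psi_x=d^{-1/2}(\cos qx_1,\sin qx_1,\ldots,\cos qx_d,\sin qx_d).
\end{equation}
Here $K_{xy}=d^{-1}\sum_\mu\cos q(x_\mu-y_\mu)$. If $x\ne y$, at least one
coordinate differs modulo $L$, and the corresponding cosine is at most
$\cos q$. Hence (\ref{frame}) holds with
\begin{equation}
\theta=\frac{1-\cos q}{d}=\frac{\hat q^2}{2d},
\label{thetapw}
\end{equation}
which is smaller than 1 for $L\ge5$. Moreover $\|m\|^2=VG_1$, so that
(\ref{xidef}) reads
\begin{equation}
\|M\|^2/\|m\|^2=1+2d\,\theta\,\xi^2 .
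\label{ratio}
\end{equation}

For this frame Theorem~\ref{th1} has a direct physical meaning. The response to
a uniform field at imaginary frequency $s$ is
$\chi(s)=V^{-1}(M,\cR(\cR+s)^{-1}M)$, and the theorem states that
\begin{equation}
(1+s)\,\chi(s)\le G_1\qquad\mbox{for}\quad s=\frac{\hat q^2}{2d-\hat q^2}.
\label{response}
\end{equation}
A frequency of about $q^2/2d$ therefore reduces the response at least as much as
a wave number $q$ does.

\begin{theorem}
\label{th2}
For any nearest-neighbour couplings and any $\beta$,
\begin{equation}
\tau_{\rm int}\ \ge\ 1+2d\,\xi^2+\frac{N(\cR^{-1}M)}{\theta\,\|M\|^2}
\ \ge\ 1+2d\,\xi^2 .
\label{mainrem}
\end{equation}
\end{theorem}

\pf Apply Lemma~\ref{lem1} with $F=M$, $\Phi=m$ and $u=\cR^{-1}M$. Equation
(\ref{id1}) gives $\|M\|^4\le\|v\|^2\|m\|^2$. Using (\ref{ratio}), (\ref{id2})
and (\ref{tauint}) we obtain
\[
1+2d\,\theta\,\xi^2\le\frac{\|v\|^2}{\|M\|^2}
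=\theta\,\tau_{\rm int}+1-\theta-\frac{N(u)}{\|M\|^2},
\]
which is (\ref{mainrem}). \epf

In particular, each sample has $\epsilon^{-1}\ge1+2d\xi^2$, where $\xi$ is its
own correlation length. The theorem also covers any rule (\ref{Px}) applied at
unit rate in continuous time. In that case $\cR$ is replaced by
$\sum_xb_xQ_x\le B\cR$. Inversion reverses this operator inequality, so the
integrated autocorrelation time is at least $(1+2d\xi^2)/B$. This includes the
standard Metropolis rule, for which $B=2$.

\subsection{Optimality}
\label{opt}

Let $h_x\equiv\sum_yJ_{xy}\sigma_y$, so that
$\cR\sigma_x=\sigma_x-\tanh\beta h_x$.

For the pure periodic chain this gives $\cR M=(1-\tanh2\beta)M$
\cite{Glauber-63}. With $a\equiv\tanh\beta$, the structure factor is
proportional to $(1-2a\cos k+a^2)^{-1}$ for every $L$. Thus $\xi^2=a/(1-a)^2$
and
\begin{equation}
\tau_{\rm int}=\frac1{1-\tanh2\beta}=\frac{1+a^2}{(1-a)^2}=1+2\xi^2 .
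\end{equation}
The bound (\ref{main}) is attained for all $\beta$ and $L$, hence for
arbitrarily large $\xi$.

In any dimension, consider one of the three models with mean coupling
$\bar J>0$, at fixed $L$ and small $\beta$. From
$M=\cR M+\beta\sum_xh_x+O(\beta^3)$ we get
$(M,\cR^{-1}M)=\|M\|^2+2d\bar J\beta V+O(\beta^2)$. We also have
$\widetilde G(k)=1+2\bar J\beta\sum_\mu\cos k_\mu+O(\beta^2)$. Therefore
\begin{equation}
\tau_{\rm int}=1+2d\bar J\beta+O(\beta^2),\qquad
\xi^2=\bar J\beta+O(\beta^2),
\end{equation}
and neither the constant 1 nor the coefficient $2d$ in (\ref{main}) can be
increased.

\subsection{Time dependence}
\label{timedep}

A large $\tau_{\rm int}$ could in principle come from a long tail of small
amplitude. The next result controls the bulk of the autocorrelation function.

\begin{theorem}
\label{th3}
For the heat-bath dynamics, any frame, any $F$ and any $t\ge0$,
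\begin{equation}
A_F(0)-A_F(t)\le(1-\theta+\theta t)\,W(F).
\label{msd}
\end{equation}
With $\theta$ given by (\ref{thetapw}),
\begin{equation}
\frac{A_M(t)}{A_M(0)}\ge1-\frac{1+\theta(t-1)}{1+2d\,\theta\,\xi^2},
\label{At}
\end{equation}
and every solution of (\ref{taux}) satisfies
\begin{equation}
x\,\tau_x\ge1+2d\,(1-e^{-x})\,\xi^2-e^{-x}/\theta .
\label{tauxbound}
\end{equation}
\end{theorem}

\pf For $\lambda>0$,
\[
(1-e^{-\lambda t})\,\frac{\theta+(1-\theta)\lambda}{\lambda}
\le\min(1,\lambda t)\Bigl(\frac\theta\lambda+1-\theta\Bigr)
\le\theta t+1-\theta .
\]
Applied to the eigenvalues of $\cR$, this gives (\ref{msd}).
Theorem~\ref{th1} and (\ref{ratio}) then give (\ref{At}).

The function $g(t)\equiv\ln[A_M(t)/A_M(0)]$ is convex, because $A_M$ is a
positive combination of exponentials. Since $g(0)=0$, we have
$g(t)\le tg'(t)=-t/\tau_{\rm eff}(t)$. At $t=x\tau_x$ this means
$A_M(t)/A_M(0)\le e^{-x}$. Comparison with (\ref{At}) gives (\ref{tauxbound}).
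\epf

For $d=3$ we have $1/\theta=3/[2\sin^2(\pi/L)]\le3/2+3L^2/(2\pi^2)$. At
$\xi/L=0.5943$ Theorems~\ref{th2} and \ref{th3} therefore yield
\begin{equation}
\tau_{\rm int}>2.11\,L^2,\qquad \tau_{x=1}>1.28\,L^2 .
\label{numbers}
\end{equation}
These bounds hold in all three models, for every $p$ and every $L\ge5$.

Times much shorter than $L^2$ are probed by frames of finite range. For each
integer $\ell$ with $3\le\ell\le L/2$, we construct in \ref{appframe} a frame
such that
\begin{equation}
\theta=1-\cos(\pi/\ell)\le\min\Bigl(\frac12,\frac{\pi^2}{2\ell^2}\Bigr),
\qquad 0\le K_{xy}\le1,
\label{local}
\end{equation}
and $K_{xy}=0$ whenever $x$ and $y$ are at least $\ell$ apart in some direction.
Then $\chi_\ell\equiv\|m\|^2/V$ is the susceptibility with correlations
smoothly cut off at distance $\ell$. Theorems~\ref{th1} and \ref{th3} give
\begin{equation}
V^{-1}[A_M(0)-A_M(t)]\le(1+\pi^2/2)\,\chi_\ell\qquad\mbox{for }t\le\ell^2 .
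\label{short}
\end{equation}
This is uniform in $L$. In the infinite-volume limit at $T_c$, scaling predicts
that the two sides grow as $t^{(2-\eta)/z}$ and $\ell^{2-\eta}$, so that
(\ref{short}) again requires $z\ge2$.

\section{Sequential updating}
\label{seq}

We now update the sites in a fixed but arbitrary order, with a rule (\ref{Px})
for which $B<2$. Time is measured in sweeps. We define
\begin{equation}
\kappa\equiv\frac{B}{2-B},\qquad
\tau_{\rm int}^{\rm seq}\equiv\frac12+\sum_{t=1}^\infty\frac{A_M(t)}{A_M(0)} .
\end{equation}
Thus $\kappa=1$ for the heat bath and $\kappa=9$ for the Metropolis rule with
$w=0.9$. The following lemma adapts to the operators (\ref{Px}) a telescoping
argument known for products of projections \cite{Gao-15,AAV-16}. For comparisons
of the spectral gaps of sequential and random updating, see \cite{GM-24}.

\begin{lemma}
\label{lem2}
Let $P=P_{x_1}\cdots P_{x_n}$, where no site occurs more than $t$ times. Then,
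for all $f$ and $g$,
\begin{equation}
(g,(1-P)f)^2\le\kappa\,t\,(g,\cR g)\,\bigl(\|f\|^2-\|Pf\|^2\bigr).
\label{sector}
\end{equation}
\end{lemma}

\pf Set $f_{n+1}=f$, $f_i=P_{x_i}f_{i+1}$, $e_i=Q_{x_i}f_{i+1}$ and
$b_i=b_{x_i}$. Since $b_i$ commutes with $Q_{x_i}$,
\[
f_{i+1}-f_i=b_ie_i,\qquad
\|f_{i+1}\|^2-\|f_i\|^2=(e_i,b_i(2-b_i)e_i).
\]
Summing the first relation gives $(g,(1-P)f)=\sum_i(Q_{x_i}g,b_ie_i)$. By the
Schwarz inequality, the square of this sum is at most
\[
\sum_i\Bigl(Q_{x_i}g,\frac{b_i}{2-b_i}\,Q_{x_i}g\Bigr)\ \times\
\sum_i(e_i,b_i(2-b_i)e_i).
\]
The first factor is at most $\kappa t(g,\cR g)$. The second equals
$\|f\|^2-\|Pf\|^2$. \epf

\begin{theorem}
\label{th4}
For sequential updating with $B<2$,
\begin{equation}
\tau_{\rm int}^{\rm seq}\ge\frac{1+2d\,\xi^2}{2\kappa}.
\label{tauseq}
\end{equation}
Moreover, for any frame, any $F$ and any number $t$ of sweeps,
\begin{equation}
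A_F(0)-A_F(t)\le2(1+\kappa\theta t)\,W(F).
\label{msdseq}
\end{equation}
\end{theorem}

\pf First let $P$ be one sweep. If $\|Pf\|=\|f\|$, all the $e_i$ in the previous
proof vanish, so $f$ does not depend on any spin. The space has finite
dimension, and hence $\|P\|<1$ on the functions with vanishing thermal average.
The series $f\equiv\sum_{t\ge0}P^tM$ thus converges. It satisfies $Pf=f-M$, and
so
\[
\|f\|^2-\|Pf\|^2=2(f,M)-\|M\|^2=2\,\tau_{\rm int}^{\rm seq}\,\|M\|^2 .
\]
Lemma~\ref{lem2} with $g=\cR^{-1}M$ gives
$(M,\cR^{-1}M)\le2\kappa\,\tau_{\rm int}^{\rm seq}\|M\|^2$. Now (\ref{tauseq})
follows from Theorem~\ref{th2}.

Next let $P$ consist of $t$ sweeps, and set $D(f)\equiv(f,(1-P)f)$, so that
$D(F)=A_F(0)-A_F(t)$. Since $\|P\|\le1$, we have $0\le D(f)\le2\|f\|^2$. In
particular $D^{1/2}$ obeys the triangle inequality. Furthermore
$\|f\|^2-\|Pf\|^2=2D(f)-\|f-Pf\|^2\le2D(f)$, and Lemma~\ref{lem2} with $g=f$
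gives $D(f)\le2\kappa t\,(f,\cR f)$. With $u$ as in (\ref{uW}), we write
$F=\theta u+(1-\theta)\cR u$ and apply one bound to each term:
\begin{eqnarray*}
D(F)^{1/2}&\le&(2\kappa t)^{1/2}\,\theta\,(u,\cR u)^{1/2}
+2^{1/2}(1-\theta)\|\cR u\|\\
&\le&[2\kappa\theta t+2(1-\theta)]^{1/2}\,W(F)^{1/2}.
\end{eqnarray*}
The last step uses the Schwarz inequality and (\ref{uW}). \epf

With the plane-wave frame and $\xi^2>0$, Theorem~\ref{th1} and (\ref{msdseq})
give
\begin{equation}
\frac{A_M(t)}{A_M(0)}\ge1-\frac{2}{1+\hat q^2\xi^2}-\frac{\kappa\,t}{d\,\xi^2}.
\label{Atseq}
\end{equation}
For $\xi/L=0.5943$ and $L\ge8$ we have $\hat q^2\xi^2>13.2$. Setting $d=3$ and
$\kappa=9$ we obtain (\ref{mainseq}). In particular, $A_M(t)$ stays above half
its initial value for $t\le0.042\,L^2$. If $z$ were smaller than 2, the scaling
function of $tL^{-z}$ would be at least $0.859$ everywhere and could not vanish
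at infinity.

The condition $B<2$ excludes sequential Metropolis sweeps with $w=1$, which were
used in \cite{HPV-07} for the $\pm J$ model. In \ref{appmetro} we show that this
algorithm is not ergodic for some samples.

\section{Autocorrelation function of the susceptibility}
\label{susc}

The estimate $z=2.35(2)$ was extracted from the observable $S\equiv M^2/V$. It
can be treated with a quadratic lift. We need the usual cumulants
\begin{equation}
U_4\equiv\frac{\overline{\langle M^4\rangle}}
{\bigl(\overline{\langle M^2\rangle}\bigr)^2},\qquad
U_d\equiv1+\frac{\overline{\langle M^4\rangle-\langle M^2\rangle^2}}
{\bigl(\overline{\langle M^2\rangle}\bigr)^2},
\end{equation}
and, for the frame (\ref{local}), the static ratio
\begin{equation}
\delta_\ell\equiv\Bigl(\overline{\langle|m|^4\rangle}\Big/
\overline{\langle M^4\rangle}\Bigr)^{1/4}.
\end{equation}
Here $|m|^2=\sum_{xy}K_{xy}\sigma_x\sigma_y$ is $M^2$ with the pairs cut off at
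distance $\ell$.

\begin{theorem}
\label{th5}
For sequential updating with $B<2$ and for $3\le\ell\le L/2$,
\begin{equation}
1-\frac{A_S(t)}{A_S(0)}\le\frac{U_4}{U_d-1}
\Bigl(2+\frac{\pi^2\kappa\,t}{\ell^2}\Bigr)
\bigl(2\delta_\ell+\sqrt2\,\delta_\ell^2\bigr)^2 .
\label{AS}
\end{equation}
The same holds for the continuous-time heat bath, with $\kappa=1$.
\end{theorem}

\pf We claim that $2Mm$ is a lift of $M^2+|m|^2$. Fix $x$ and write
$M=\sigma_x+M'$ and $\psi_x\cdot m=\sigma_x+n'$, where $M'$ and $n'$ do not
contain $\sigma_x$. In both $2M\,\psi_x\cdot m$ and $M^2+|m|^2$, the terms that
contain $\sigma_x$ add up to $2\sigma_x^2+2\sigma_x(M'+n')$. This proves the
claim.

Theorem~\ref{th1} and the Schwarz inequality now give
\[
W(M^2+|m|^2)\le4\,\overline{\langle M^2|m|^2\rangle}
\le4\,\delta_\ell^2\,\overline{\langle M^4\rangle}.
\]
From (\ref{Wdef}) and $\theta\le1/2$ we have $W(f)\le2\|f\|^2$, so that
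$W(|m|^2)\le2\delta_\ell^4\,\overline{\langle M^4\rangle}$. The triangle
inequality for $W^{1/2}$ yields
\[
W(M^2)\le\bigl(2\delta_\ell+\sqrt2\,\delta_\ell^2\bigr)^2\,
\overline{\langle M^4\rangle}.
\]
We insert this in (\ref{msdseq}) or (\ref{msd}), use
$\theta\le\pi^2/(2\ell^2)$, and divide by
$A_{M^2}(0)=\overline{\langle M^4\rangle}\,(U_d-1)/U_4$. \epf

Inequality (\ref{AS}) involves no hypothesis. To deduce an exponent from it we
use two properties of static FSS, which we do not prove. The first is that
$U_4/(U_d-1)$ stays bounded as $L\to\infty$; the MC limits are $U_4=1.648(3)$
and $U_d=1.500(1)$ \cite{HPPV-07}. The second is that short distances do not
dominate $M^2$:
\begin{equation}
\lim_{r\to0}\ \limsup_{L\to\infty}\ \delta_{\lfloor rL\rfloor}=0 .
\end{equation}
FSS predicts that the inner limit behaves as $r^{1-\eta/2}$. Given these two
properties, take $\ell=\lfloor rL\rfloor$ in (\ref{AS}), let $L\to\infty$ and
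then $r\to0$. It follows that $A_S(t)/A_S(0)\to1$ whenever $t/L^2\to0$. The
exponent defined by $A_S$ is then also at least 2.

\section{Conclusions}
\label{conclusions}

We have shown that static correlations set a sharp limit on the speed of the
model-A dynamics in disordered Ising systems. The results are the following.

\begin{itemize}
\item[(i)] The heat-bath dynamics obeys $\tau_{\rm int}\ge1+2d\xi^2$ for
arbitrary nearest-neighbour couplings, in each sample and after the disorder
average. The constants are optimal.

\item[(ii)] The same argument bounds the dynamic response by the static
structure factor, see (\ref{response}), and the normalized autocorrelation
function at all times. For $d=3$ and $\xi/L=0.5943$ it gives
$\tau_{\rm int}>2.11L^2$ and $\tau_{x=1}>1.28L^2$ in the RSIM, the RBIM and the
$\pm J$ model. Thus $z\ge2$ holds for the bulk of the averaged autocorrelation
function, whatever the behaviour of the Griffiths tail.

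\item[(iii)] Sequential updating with $B<2$ changes only the constants. This
covers the algorithm used in \cite{HPV-07} for the RSIM and the RBIM.

\item[(iv)] The autocorrelation function of the susceptibility obeys an
analogous bound in terms of static four-spin averages. Together with static FSS,
it gives $z\ge2$ for this observable too.
\end{itemize}

Our results fall short of a derivation of $z=2.35(2)$. They do not decide
between this value and the lower estimates of \cite{PPK-06,PPKVP-10}, and they
do not prove that $z>2$. The Ising chain of Sec.~\ref{opt} shows that a larger
power of $\xi$ cannot follow from an argument that holds, as ours does, for all
couplings and dimensions.

\appendix

\section{A frame of finite range}
\label{appframe}

Let $3\le\ell\le L/2$. On the integers modulo $L$, define
$\varphi(j)=(2/\ell)^{1/2}\sin(\pi j/\ell)$ for $0\le j\le\ell$ and
$\varphi(j)=0$ otherwise. Then $\sum_j\varphi(j)^2=1$. Let $\psi_x$ be the unit
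vector with the $V$ components $\psi_x(y)=\prod_\mu\varphi(y_\mu-x_\mu)$. We
have
\begin{equation}
K_{xy}=\prod_\mu k(x_\mu-y_\mu),\qquad
k(n)\equiv\sum_j\varphi(j)\varphi(j+n).
\end{equation}
The function $k$ is even and nonnegative, $k(0)=1$, and $k(n)=0$ for
$\ell\le|n|\le L/2$. For $0<j<\ell$ we have
$\varphi(j+1)+\varphi(j-1)=2\cos(\pi/\ell)\,\varphi(j)$, and hence
$k(1)=\cos(\pi/\ell)$.

Finally, $\varphi$ is a positive combination of indicator functions of intervals
with a common centre. The overlap of two such intervals, one of them shifted by
$n$, does not increase with $|n|$ for $|n|\le L/2$. Thus $k(n)\le k(1)$ for
$n\ne0$, and (\ref{frame}) holds with $\theta=1-\cos(\pi/\ell)$.

\section{Sequential Metropolis algorithm for the $\pm J$ Ising model}
\label{appmetro}

The ergodicity of sequential Metropolis sweeps with $w=1$ in the $\pm J$ model
was left open in \cite{HPV-07}. It fails for some samples, as it does in known
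examples for the pure model \cite{BFI-20}.

Label the sites by $0\le x_\mu\le L-1$ and update them in lexicographic order.
Take $J_{xy}=-1$ on the bonds that join $x_\mu=L-1$ to $x_\mu=0$, and $J_{xy}=1$
elsewhere. This sample has positive probability for $0<p<1$. Start with all
spins equal, and suppose that all sites before $x$ have flipped. Consider the
two neighbours of $x$ in the direction $\mu$. If $0<x_\mu<L-1$, their spins are
opposite and their couplings to $x$ are equal. If $x_\mu=0$ or $L-1$, their
spins are equal and their couplings are opposite. Hence $h_x=0$, and $\sigma_x$
flips with probability one.

By induction each sweep reverses all spins, so the chain alternates forever
between the two uniform configurations. This sample is exponentially rare, and
we do not suggest that it affects the MC results. For $w<1$, the first step in
the proof of Theorem~\ref{th4} shows that the algorithm is ergodic in every
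sample.

\section*{References}

\begin{thebibliography}{99}

\bibitem{HPPV-07} M. Hasenbusch, F. Parisen Toldin, A. Pelissetto and E. Vicari,
J. Stat. Mech. (2007) P02016.

\bibitem{HH-77} P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. {\bf 49},
435 (1977).

\bibitem{BFJKLM-88} D. P. Belanger, B. Farago, V. Jaccarino, A. R. King,
C. Lartigue and F. Mezei, J. Phys. Colloques {\bf 49}, C8-1229 (1988).

\bibitem{RHE-92} N. Rosov, C. Hohenemser and M. Eibsch\"utz, Phys. Rev. B
{\bf 46}, 3452 (1992).

\bibitem{PPK-06} A. S. Krinitsyn, V. V. Prudnikov and P. V. Prudnikov, Theor.
Math. Phys. {\bf 147}, 561 (2006).

\bibitem{PRR-99} G. Parisi, F. Ricci-Tersenghi and J. J. Ruiz-Lorenzo, Phys.
Rev. E {\bf 60}, 5198 (1999).

\bibitem{PPKVP-10} P. V. Prudnikov, V. V. Prudnikov, A. S. Krinitsyn,
A. N. Vakilov and E. A. Pospelov, arXiv:1005.5218.

\bibitem{HPV-07} M. Hasenbusch, A. Pelissetto and E. Vicari, {\it Relaxational
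dynamics in 3D randomly diluted Ising models}, arXiv:0709.4179.

\bibitem{VDVBF-26} A. Vasilopoulos, Z. Demir Vatansever, E. Vatansever,
G. T. Barkema and N. G. Fytas, arXiv:2609.36886.

\bibitem{AH-69} R. Abe and A. Hatano, Prog. Theor. Phys. {\bf 41}, 941 (1969).

\bibitem{Halperin-73} B. I. Halperin, Phys. Rev. B {\bf 8}, 4437 (1973).

\bibitem{MSW-24} R. Masaoka, T. Soejima and H. Watanabe, arXiv:2406.06415.

\bibitem{MSW-25} R. Masaoka, T. Soejima and H. Watanabe, J. Stat. Phys.
{\bf 192}, 76 (2025), arXiv:2502.09908.

\bibitem{GH-16} D. Gosset and Y. Huang, Phys. Rev. Lett. {\bf 116}, 097202
(2016).

\bibitem{Knabe-88} S. Knabe, J. Stat. Phys. {\bf 52}, 627 (1988).

\bibitem{GM-16} D. Gosset and E. Mozgunov, J. Math. Phys. {\bf 57}, 091901
(2016).

\bibitem{LL-24} M. Lemm and A. Lucia, arXiv:2409.09685.

\bibitem{DRS-88} D. Dhar, M. Randeria and J. P. Sethna, Europhys. Lett. {\bf 5},
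485 (1988).

\bibitem{Bray-88} A. J. Bray, Phys. Rev. Lett. {\bf 60}, 720 (1988).

\bibitem{BCDP-06} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, J. Funct.
Anal. {\bf 232}, 222 (2006).

\bibitem{MW-66} N. D. Mermin and H. Wagner, Phys. Rev. Lett. {\bf 17}, 1133
(1966).

\bibitem{Glauber-63} R. J. Glauber, J. Math. Phys. {\bf 4}, 294 (1963).

\bibitem{Gao-15} J. Gao, Phys. Rev. A {\bf 92}, 052331 (2015).

\bibitem{AAV-16} A. Anshu, I. Arad and T. Vidick, Phys. Rev. B {\bf 93}, 205142
(2016).

\bibitem{GM-24} J. Gaitonde and E. Mossel, arXiv:2410.11136.

\bibitem{BFI-20} K. Br\"ugge, A. Fischer and C. Igel, arXiv:2006.14999.

\end{thebibliography}

\end{document}
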